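\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\db}{\bar\partial}
\newcommand{\Ext}{{\textstyle\bigwedge}^{*,*}}
\newcommand{\hL}{\widehat\Lambda}

\title[An elementary proof of Kasuya's theorem]{An elementary proof of Kasuya's theorem on the Dolbeault cohomology of solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasuya proved that the Dolbeault cohomology of a solvmanifold $\Gamma\backslash(\C^n\ltimes N)$ of splitting type, summed over the line bundles defined by characters of $\C^n$, is computed by the Lie algebra of the direct product $\C^n\times N$. We give a short proof from Fourier series and the open mapping theorem. It uses no spectral sequence, no Hodge theory, and no sheaf or group cohomology.
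\end{abstract}

\maketitle

\section{Introduction}

We write $\cA^{*,*}$ for smooth complex forms and DBA for differential bigraded algebra, with differential $\db$. A \emph{quasi-isomorphism} is a map of complexes that induces an isomorphism on cohomology in every bidegree.

Let $V=\C^n$ and $G=V\ltimes_\phi N$, and let $\fa$ and $\fn$ be the Lie algebras of $V$ and $N$. The hypotheses of \cite[Assumption 1.1]{K1} are the following.
\begin{enumerate}
\item $N$ is a simply connected nilpotent Lie group with a left-invariant complex structure.
\item Each $\phi(z)$ is a holomorphic automorphism of $N$.
\item The action of $V$ on $\fn$ is semisimple.
\item $G$ has a lattice $\Gamma=\Lambda\ltimes_\phi\Gamma''$, where $\Lambda\subset V$ and $\Gamma''\subset N$ are lattices.
\item The inclusion $\Ext\fn^*\subset\cA^{*,*}(\Gamma''\backslash N)$ is a quasi-isomorphism.
\end{enumerate}
Put $X=\Gamma\backslash G$. Let $\cL$ be the set of isomorphism classes of holomorphic line bundles on $X$ defined by smooth characters $V\to\C^*$.

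\begin{theorem}[Kasuya {\cite[Theorem 1.2 and Corollary 1.3]{K1}}]\label{main}
Under {\rm(1)--(5)}, the DBA $\bigoplus_{L\in\cL}\cA^{*,*}(X,L)$ has a sub-DBA $A\cong\Ext(\fa\oplus\fn)^*$ whose inclusion is a quasi-isomorphism. The inclusion of the finite-dimensional DBA $B=A\cap\cA^{*,*}(X)$ into $\cA^{*,*}(X)$ is also a quasi-isomorphism.
\end{theorem}

\subsection*{Previous work}
The proof in \cite{K1} has three parts.
\begin{itemize}
\item[(a)] A vanishing theorem for line bundles on complex tori is deduced from the K\"ahler identities for unitary flat bundles and the Hochschild--Serre spectral sequence.
\item[(b)] Injectivity in cohomology is proved by Hodge theory on $X$ and on $\fa\oplus\fn$, using the unimodularity of $G$.
\item[(c)] Surjectivity follows by counting dimensions in Borel's spectral sequence \cite{Bo} for the holomorphic fibre bundle $X\to V/\Lambda$.
\end{itemize}
The most economical method we know in the literature is Kasuya's later one \cite{K2}, written for complex parallelizable solvmanifolds. It compares a Lie algebra spectral sequence with Borel's. This avoids (b), but still rests on (a) and on Borel's theorem. Console, Fino and Kasuya \cite{CFK} extended these finite-dimensional models to solvmanifolds with holomorphic Mostow bundle. A recent preprint of Hasegawa, Sillari and Tomassini \cite{HST} shows that hypothesis (5) always holds. We use none of these results.

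\subsection*{What is new}
The theorem and the algebra $A$ are Kasuya's. The contribution of this note is a proof that dispenses with all the tools listed in (a)--(c). For each line bundle we consider three complexes
\[
A_\chi\subset D_\chi\subset C_\chi .
\]
Here $C_\chi$ is the Dolbeault complex, $D_\chi$ consists of the forms that are left-invariant along the fibres, and $A_\chi$ is the corresponding summand of $A$. The first inclusion is a homotopy equivalence, by an explicit formula (Section~\ref{base}). The second has acyclic quotient, because primitives along the fibres can be found one Fourier coefficient at a time and then summed over $\Lambda$ (Section~\ref{fibre}). Injectivity and surjectivity come together, with no metric on $X$ and no dimension count.

The passage from one fibre to a family of fibres is the analytic content of Borel's theorem. We do not replace it by an appeal to a K\"unneth or direct image theorem: what is needed is proved in Lemma~\ref{lift}. The argument applies unchanged to fibres other than nilmanifolds (Theorem~\ref{general}).

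The individual devices are classical. For the trivial bundle on a torus, the Fourier homotopy is in \cite[\S1]{Mu}. Lemma~\ref{lift} is usually derived from Grothendieck's theory of topological tensor products \cite[Part III]{Tr}. The last step of Section~\ref{fibre} is the usual staircase argument, as in \cite[\S8]{BT}.

\section{The model}\label{model}

Put $F=\Gamma''\backslash N$ and $E=\Ext\fn^*$. The product in $G$ is $(z,x)(z',x')=(z+z',x\,\phi(z)x')$. By (1) and (2), the left-invariant complex structure of $G$ is that of the product $V\times N$. So $X$ is the quotient of $V\times F$ by the action
\[
\lambda\cdot(z,y)=(z+\lambda,\phi_\lambda y),\qquad \lambda\in\Lambda,
\]
where $\phi_\lambda$ is induced by $\phi(\lambda)$. From (1)--(5) we retain only the following.

\begin{itemize}
\item[(H)] The lattice $\Lambda\subset V$ acts by biholomorphisms $\phi_\lambda$ on a compact connected complex manifold $F$. It preserves a finite-dimensional sub-DBA $E\subset\cA^{*,*}(F)$ and acts diagonalizably on it. The inclusion of $E$ is a quasi-isomorphism.
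\end{itemize}

\subsection*{Forms}
Put
\[
M=\Ext\fa^*\otimes\cA^{*,*}(F),\qquad W=\Ext\fa^*\otimes E\subset M,
\]
with differential $\delta(a\otimes m)=(-1)^{\deg a}a\otimes\db m$. In Kasuya's setting, $W$ is the DBA $\Ext(\fa\oplus\fn)^*$. With the $C^\infty$ topology, $M$ is a Fr\'echet space and $\delta$ is continuous. A form on $V\times F$ is the same thing as a smooth map $\omega\colon V\to M$, and
\begin{equation}\label{split}
\db\omega=\delta\omega+\sum_{j=1}^n d\bar z_j\wedge\frac{\partial\omega}{\partial\bar z_j},
\qquad
(\lambda^*\omega)(z)=\phi_\lambda^*\bigl(\omega(z+\lambda)\bigr).
\end{equation}
Here $\delta$ is applied to the values of $\omega$. It commutes with $\lambda^*$.

\subsection*{Line bundles}
A character $\alpha\colon\Lambda\to\C^*$ defines a holomorphic line bundle $L_\alpha$ on $X$, whose Dolbeault complex is
\[
C_\alpha=\{\omega\in C^\infty(V,M):\ \lambda^*\omega=\alpha(\lambda)\,\omega\text{ for all }\lambda\in\Lambda\}.
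\]
A $\Z$-basis of $\Lambda$ is an $\R$-basis of $V$. Hence every $\alpha$ extends to $V$, and $\cL$ is the set of classes of the $L_\alpha$. For the same reason there is a unique $\C$-linear form $\ell$ on $V$ with $\operatorname{Re}\ell=-\log|\alpha|$ on $\Lambda$. Put
\[
h_\alpha=e^{\ell},\qquad \beta_\alpha=\alpha\cdot h_\alpha|_\Lambda\ \in\ \hL:=\operatorname{Hom}(\Lambda,U(1)).
\]
Then $h_\alpha$ is a holomorphic character of $V$, and $h_{\alpha\alpha'}=h_\alpha h_{\alpha'}$.

Multiplication by $h_\alpha$ is an isomorphism $L_\alpha\cong L_{\beta_\alpha}$. For $\chi,\chi'\in\hL$, an isomorphism $L_\chi\cong L_{\chi'}$ is a nowhere zero holomorphic function $f$ on $V\times F$ with $\lambda^*f=(\chi'/\chi)(\lambda)f$. Then $|f|$ descends to the compact manifold $X$, so $f$ is constant by the maximum principle, and $\chi=\chi'$. Thus $\cL$ is identified with $\hL$, and
\[
\bigoplus_{L\in\cL}\cA^{*,*}(X,L)=\bigoplus_{\chi\in\hL}C_\chi ,
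\]
with the wedge product $C_\chi\times C_{\chi'}\to C_{\chi\chi'}$.

\subsection*{The algebra $A$}
By (H), $W$ is the direct sum of finitely many weight spaces
\[
W_\alpha=\{w\in W:\ \phi_\lambda^*w=\alpha(\lambda)w\text{ for all }\lambda\in\Lambda\}.
\]
They are bigraded subcomplexes, and $W_\alpha\wedge W_{\alpha'}\subset W_{\alpha\alpha'}$. Define a linear map
\[
\iota\colon W\to\bigoplus_{\chi\in\hL}C_\chi,\qquad
\iota(w)=h_\alpha w\in C_{\beta_\alpha}\quad\text{for }w\in W_\alpha .
\]
It commutes with the differentials because $h_\alpha$ is holomorphic. It is multiplicative because $h_{\alpha\alpha'}=h_\alpha h_{\alpha'}$. It is injective because $w$ is the sum of the values at $z=0$ of the components of $\iota(w)$. So $A=\iota(W)$ is a sub-DBA isomorphic to $W$, and
\[
A=\bigoplus_{\chi\in\hL}A_\chi,\qquad A_\chi=\bigoplus_{\alpha:\ \beta_\alpha=\chi}h_\alpha W_\alpha\subset C_\chi .
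\]

\begin{theorem}\label{general}
Under {\rm(H)}, the inclusion $A_\chi\subset C_\chi$ is a quasi-isomorphism for every $\chi\in\hL$.
\end{theorem}

Summing over $\chi$ gives the first assertion of Theorem~\ref{main}, and the case $\chi=1$ is the second. To prove Theorem~\ref{general}, fix $\chi$ and put
\[
D_\chi=C_\chi\cap C^\infty(V,W).
\]
By \eqref{split}, this is a subcomplex of $C_\chi$, and it contains $A_\chi$. Theorem~\ref{general} is the combination of Propositions~\ref{pbase} and~\ref{pfibre} below.

Both use the basic fact about Fourier series: the smooth periodic maps from $\R^d$ to a Fr\'echet space are exactly the sums of Fourier series whose coefficients $c_k$ are \emph{rapidly decreasing}, meaning that $(1+|k|)^jc_k\to0$ as $|k|\to\infty$ for every $j$. As for scalar functions, the decay comes from integration by parts. The inversion formula reduces to the scalar one on applying continuous linear functionals.

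\section{Along the base}\label{base}

\begin{proposition}\label{pbase}
The inclusion $A_\chi\subset D_\chi$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
By \eqref{split}, $D_\chi$ is the direct sum of its subcomplexes of $W_\alpha$-valued maps, so we treat one $\alpha$ at a time. Put $\psi=\chi/\beta_\alpha\in\hL$. Division by $h_\alpha$ commutes with $\db$ and identifies this summand with
\[
\{f\in C^\infty(V,W_\alpha):\ f(z+\lambda)=\psi(\lambda)f(z)\text{ for all }\lambda\in\Lambda\}.
\]
The corresponding summand of $A_\chi$ becomes the space of constant maps if $\psi=1$, and is zero otherwise.

The unitary characters of $V$ are the functions $e_\xi(z)=\exp\sum_j(\xi_j\bar z_j-\bar\xi_jz_j)$ with $\xi\in\C^n$. The set $\Xi=\{\xi: e_\xi|_\Lambda=\psi\}$ is a translate of a lattice, and it contains $0$ exactly when $\psi=1$. Dividing $f$ by one $e_\xi$ with $\xi\in\Xi$ makes it periodic. So the maps $f$ above are the series $\sum_{\xi\in\Xi}e_\xi f_\xi$ with rapidly decreasing $f_\xi\in W_\alpha$. For $w\in W_\alpha$ we have
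\[
\db(e_\xi w)=e_\xi\,(\delta w+\theta_\xi\wedge w),\qquad \theta_\xi=\sum_j\xi_j\,d\bar z_j .
\]

For $\xi\neq0$, let $\kappa_\xi$ be contraction with $|\xi|^{-2}\sum_j\bar\xi_j\,\partial/\partial\bar z_j$. It acts only on the factor $\Ext\fa^*$, so it preserves $W_\alpha$ and anticommutes with $\delta$. Since $\kappa_\xi\theta_\xi=1$, we also have $\kappa_\xi(\theta_\xi\wedge w)+\theta_\xi\wedge\kappa_\xi w=w$. The nonzero points of $\Xi$ are bounded away from $0$, so the $\kappa_\xi$ are uniformly bounded. Therefore
\[
Kf=\sum_{\xi\in\Xi\setminus\{0\}}e_\xi\,\kappa_\xi f_\xi
\]
is a series of the same kind, and
\[
\db Kf+K\db f=f-f_0,
\]
where $f_0=0$ if $0\notin\Xi$. The map $f\mapsto f_0$ is a projection onto the summand of $A_\chi$ and commutes with $\db$. We have shown that it is homotopic to the identity.
\end{proof}

\section{Along the fibres}\label{fibre}

\begin{lemma}\label{lift}
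Let $u\colon P\to Y$ be a continuous linear surjection of Fr\'echet spaces. Every $f\in C_c^\infty(\R^d,Y)$ equals $u\circ g$ for some $g\in C_c^\infty(\R^d,P)$.
\end{lemma}

\begin{proof}
After rescaling, $f$ is supported in the open cube $(-\pi,\pi)^d$. On this cube, $f(x)=\sum_{k\in\Z^d}c_ke^{ik\cdot x}$ with rapidly decreasing $c_k\in Y$. Let $0=p_0\le p_1\le p_2\le\cdots$ be seminorms defining the topology of $P$. Say that $c_k$ is \emph{$j$-liftable} if it has a preimage $b$ with $p_j(b)<(1+|k|)^{-j}$. Every $c_k$ is $0$-liftable. By the open mapping theorem, $u(\{p_j<1\})$ is a neighbourhood of $0$. Since $(1+|k|)^jc_k\to0$, for each fixed $j$ all but finitely many $c_k$ are $j$-liftable.

Let $j(k)$ be the largest $j\le|k|$ for which $c_k$ is $j$-liftable, and let $b_k$ be a corresponding preimage. For each fixed $j$ and all but finitely many $k$ we have $j(k)\ge j$, and hence
\[
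p_j(b_k)\le p_{j(k)}(b_k)<(1+|k|)^{-j(k)}\le(1+|k|)^{-j}.
\]
So the $b_k$ are rapidly decreasing. Take $g(x)=\sigma(x)\sum_kb_ke^{ik\cdot x}$, where $\sigma$ is a smooth function with compact support in the cube and $\sigma=1$ on the support of $f$.
\end{proof}

\begin{proposition}\label{pfibre}
The inclusion $D_\chi\subset C_\chi$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We must show that $Q=C_\chi/D_\chi$ is acyclic for $\db$. We first show that it is acyclic for $\delta$.

By (H), the inclusion $W\subset M$ is a quasi-isomorphism, being a finite direct sum of shifted copies of $E\subset\cA^{*,*}(F)$. So $M/W$ is acyclic. This says that
\[
u\colon M\oplus W\to Y:=\{m\in M:\delta m\in W\},\qquad u(m,w)=\delta m+w,
\]
is surjective. Since $W$ is finite-dimensional, $Y$ is closed in $M$, and so is a Fr\'echet space.

Choose $\rho\in C_c^\infty(V)$ with $\sum_{\lambda\in\Lambda}\rho(z+\lambda)=1$. The locally finite sum
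\[
S\eta=\sum_{\lambda\in\Lambda}\chi(\lambda)^{-1}\lambda^*\eta
\]
defines a map $S\colon C_c^\infty(V,M)\to C_\chi$. It commutes with $\delta$, sends $W$-valued maps into $D_\chi$, and satisfies $S(\rho\omega)=\omega$ for $\omega\in C_\chi$.

Now let $\omega\in C_\chi$ with $\delta\omega\in D_\chi$. Then $\rho\omega\in C_c^\infty(V,Y)$. By Lemma~\ref{lift}, $\rho\omega=\delta\eta+\tau$ with $\eta\in C_c^\infty(V,M)$ and $\tau\in C_c^\infty(V,W)$. Applying $S$ gives
\[
\omega=\delta S\eta+S\tau\in\delta C_\chi+D_\chi .
\]
Thus $(Q,\delta)$ is acyclic.

Finally, grade $Q=Q_0\oplus\dots\oplus Q_n$ by the number of factors $d\bar z_j$. By \eqref{split}, $\delta$ preserves this degree and $\db-\delta$ raises it by one. Suppose that $\db q=0$, and let $q_s\in Q_s$ be the lowest nonzero component of $q$. Then $\delta q_s=0$, so $q_s=\delta r$ for some $r\in Q_s$. The element $q-\db r$ is $\db$-closed and has components only in degrees greater than $s$. After at most $n+1$ such steps we reach $0$. Hence $q$ is $\db$-exact.
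\end{proof}

This completes the proofs of Theorems~\ref{general} and~\ref{main}.

\section{Two remarks}

\begin{remark}
The algebras $A$ and $B$ are exactly those of \cite{K1}. Let $y_1,\dots,y_m$ be a basis of the invariant $(1,0)$-forms on $N$ with $\phi(z)^*y_j=\alpha_j(z)y_j$. Let $\beta_j$ and $\gamma_j$ be the unitary characters of $V$ for which $\alpha_j^{-1}\beta_j$ and $\bar\alpha_j^{-1}\gamma_j$ are holomorphic. By the uniqueness of $h_\alpha$,
\[
\iota(y_j)=\alpha_j^{-1}\beta_j\,y_j,\qquad \iota(\bar y_j)=\bar\alpha_j^{-1}\gamma_j\,\bar y_j .
\]
Together with the $dz_i$ and $d\bar z_i$, these are the generators in \cite[Definition 3.1]{K1}. (Our $L_\alpha$ is labelled by $\alpha^{-1}$ there.) In multi-index notation, $B$ is therefore spanned by the forms
\[
dz_I\wedge\alpha_J^{-1}\beta_J\,y_J\wedge d\bar z_K\wedge\bar\alpha_L^{-1}\gamma_L\,\bar y_L
\qquad\text{with }(\beta_J\gamma_L)|_\Lambda=1 .
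\]
This recovers \cite[Corollary 4.2]{K1}.
\end{remark}

\begin{remark}
The lattice $\Gamma$ need not split. It is enough that $\Gamma''=\Gamma\cap N$ be a lattice in $N$ and that the image $\Lambda$ of $\Gamma$ be a lattice in $V$. Indeed, an element $\lambda\in\Lambda$ with lift $(\lambda,\nu)\in\Gamma$ then acts on $F$ by $\Gamma''x\mapsto\Gamma''\nu\,\phi(\lambda)x$. It acts on left-invariant forms by $\phi(\lambda)^*$, so (H) still holds.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Bo} A.~Borel, \emph{A spectral sequence for complex analytic bundles}, Appendix Two in F.~Hirzebruch, \emph{Topological Methods in Algebraic Geometry}, 3rd ed., Springer, 1966.

\bibitem{BT} R.~Bott and L.~W.~Tu, \emph{Differential Forms in Algebraic Topology}, Springer, 1982.

\bibitem{CFK} S.~Console, A.~Fino and H.~Kasuya, \emph{On de Rham and Dolbeault cohomology of solvmanifolds}, Transform. Groups \textbf{21} (2016); arXiv:1301.6042.

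\bibitem{HST} K.~Hasegawa, L.~Sillari and A.~Tomassini, \emph{Invariant forms compute the Dolbeault cohomology of complex nilmanifolds}, preprint (2026), arXiv:2607.26786.

\bibitem{K1} H.~Kasuya, \emph{Techniques of computations of Dolbeault cohomology of solvmanifolds}, Math. Z. \textbf{273} (2013), 437--447; arXiv:1107.4761.

\bibitem{K2} H.~Kasuya, \emph{de Rham and Dolbeault cohomology of solvmanifolds with local systems}, Math. Res. Lett. \textbf{21} (2014); arXiv:1207.3988.

\bibitem{Mu} D.~Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\bibitem{Tr} F.~Tr\`eves, \emph{Topological Vector Spaces, Distributions and Kernels}, Academic Press, 1967.

\end{thebibliography}

\end{document}
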